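\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
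\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Maximal orders on terminal threefold singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a division algebra over a terminal threefold singularity, ramified at most along a general anticanonical divisor, contains a Cohen-Macaulay maximal order and has index equal to its period.
Over a Gorenstein terminal singularity we classify the unramified Cohen-Macaulay maximal orders by the weights of a root system.
\end{abstract}

\maketitle

\section{Introduction}

The base field is $\C$. For a normal domain $R$ with fraction field $K$, an \emph{order} is a module-finite $R$-subalgebra of a central simple $K$-algebra which spans it. It is \emph{Cohen-Macaulay} (\emph{CM}) if it is a maximal Cohen-Macaulay $R$-module. A class in $\Br(K)$ is \emph{unramified} if its residues vanish at all height one primes of $R$.

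Terminal orders were introduced by Chan and Ingalls \cite{CI1} as the local models in the minimal model program for orders on surfaces, and the program was extended to higher dimensions in \cite{C+}. On surfaces these orders are classified. On threefolds, the first examples beyond the commutative terminal singularities appeared only recently in \cite{CI2}, and they all have smooth centre. That paper raises two problems: to find the maximal orders with given terminal ramification data, and to decide whether the CM ones are unique.

Even the degree of the smallest such order is unknown in general, since finding it is a local case of the period-index problem. Period and index agree over the fraction field of a complete normal surface singularity \cite{Ar2,COP}, but they can differ in dimension three.

In this paper we allow the centre to be an arbitrary terminal singularity. Our first result solves the existence problem and the period-index problem when the ramification lies in a general anticanonical divisor, and so in particular when there is no ramification.

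\begin{theorem}[Theorem \ref{existence}]\label{intro1}
Let $R$ be the complete local ring of a terminal threefold singularity, and let $D\in|-K_R|$ be a general member. Let $\Delta$ be a central division algebra over $K$ which is unramified outside $D$.
\begin{itemize}
\item[(a)] The degree of $\Delta$ equals its period.
\item[(b)] $\Delta$ contains a CM maximal order.
\end{itemize}
\end{theorem}

The Gorenstein terminal singularities are the isolated compound Du Val (cDV) singularities \cite{Re1}. Over these, the case of the trivial Brauer class has been much studied. The CM maximal orders in matrix algebras are the rings $\End_R(M)$ where $M$ is \emph{modifying} in the sense of \cite{IW1}, that is:
\begin{itemize}
\item $M$ is a reflexive $R$-module, and
\item $\End_R(M)$ is CM.
\end{itemize}
Dao \cite{Da} showed that modifying modules are free when $R$ is factorial, and Iyama and Wemyss \cite{IW2} classified them in general by an affine hyperplane arrangement. Our second result treats all unramified Brauer classes, and answers the uniqueness problem for them.

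\begin{theorem}[Theorem \ref{classification}]\label{intro2}
Let $R$ be a complete isolated cDV singularity whose class group has rank $\rho$.
\begin{itemize}
\item[(a)] An unramified central simple $K$-algebra of degree $n$ contains exactly $n^\rho$ conjugacy classes of CM maximal orders.
\item[(b)] An unramified division algebra has degree at most $1,2,3,4,6$ in types $cA$, $cD$, $cE_6$, $cE_7$, $cE_8$ respectively.
\end{itemize}
\end{theorem}

We also describe the orders and their Brauer classes explicitly in terms of a Weyl group element.

The orders are obtained as rings of invariants on a cyclic cover, as in Chan's construction on surfaces \cite{Ch}. We choose the cover so that it has a small resolution. Tilting theory then shows that a modifying module on the cover is determined by its rank and determinant. This reduces the descent of an order to a linear equation in the class group.

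\medskip
Terminal ramification data which are not supported on a divisor as in Assumption \ref{setting} are not treated here, and the problems of \cite{CI2} are not settled for them.

\section{Maximal orders in division algebras}\label{sec:existence}

Let $R$ be a complete normal local $\C$-algebra of dimension three with residue field $\C$ and fraction field $K$. Fix a non-zero non-unit $f\in R$, and let $D$ be the reduced divisor $f=0$. We count regular local rings among the isolated singularities, and $\C[[x,y]]$ among the Kleinian singularities.

\begin{assumption}\label{setting}
For some root $t=f^{1/r}$ with $r\ge1$, the normalization $S$ of $R$ in $K(t)$ is an isolated singularity, and $S/tS$ is a Kleinian singularity.
\end{assumption}

\begin{observation}
The pair $(R,D)$ of Theorem \ref{intro1} is of this form. Indeed, let $r$ be the index of $K_R$. By \cite[Sections 3 and 6]{Re2}, the index one cover $S$ is an isolated cDV singularity, \'etale over $R$ away from the closed point, and $D$ is Kleinian. The inverse image of $D$ is a Cartier divisor, defined by a semi-invariant $t$. It is CM and \'etale over $D$ away from the closed point, so it is normal and hence Kleinian. The character of $t$ is faithful because $D$ has order $r$ in $\Cl(R)$, and we take $f=t^r$.
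\end{observation}

\begin{theorem}\label{existence}
Under Assumption \ref{setting}, let $\alpha\in\Br(K)$ be a class of period $n$ which is unramified outside $D$.
\begin{itemize}
\item[(a)] The division algebra $\Delta$ representing $\alpha$ has degree $n$.
\item[(b)] The ring $A$ defined in \eqref{define A} is a CM order in $\Delta$.
\item[(c)] The order $A$ is maximal.
\end{itemize}
\end{theorem}

To define $A$, we take a further root. For $m\geq1$ let
\[T:=S[s]/(s^m-t).\]
This is a complete local ring with $T/sT=S/tS$, so it is Gorenstein. Its punctured spectrum $U$ is regular: away from $s=0$ it is \'etale over $S[1/t]$, and along $s=0$ it contains a regular Cartier divisor. Thus $T$ is a normal domain. Its fraction field $L=K(s)$ is a cyclic extension of $K$. We denote the Galois group by $G=\langle\sigma\rangle$ and its order by $d$. Then $T^G=R$, and $L/K$ is unramified at the height one primes not containing $f$.

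The ring $T$ is a deformation of a Kleinian singularity over $\C[[s]]$ with regular generic fibre. So the theorem on simultaneous resolution takes the following form.

\begin{theorem}\cite{Br,Ar1}\label{resolution}
If $m$ is sufficiently divisible, then there is a projective birational morphism $Y\to\Spec T$ with $Y$ regular, which is an isomorphism over $U$, and whose subscheme $s=0$ is the minimal resolution $Y_0$ of $\Spec T/sT$.
\end{theorem}

Fix such an $m$. Let $C_1,\ldots,C_\ell$ be the exceptional curves and $\delta_1,\ldots,\delta_\ell$ the coefficients of the highest root of the corresponding root system, and put $\delta_0=1$. Let $\Pi$ be the completed preprojective algebra of the extended Dynkin diagram, or $\C[[x,y]]$ if $\ell=0$.

\begin{lemma}\label{cover}
\begin{itemize}
\item[(a)] The group $P:=\Cl(T)=\Pic(Y)$ has a basis $\omega_1,\ldots,\omega_\ell$ dual to the curves $C_i$.
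\item[(b)] A class in $\Br(L)$ which is unramified at all height one primes of $T$ is trivial.
\item[(c)] There are reflexive $T$-modules $N_0=T,N_1,\ldots,N_\ell$, with $\rank N_i=\delta_i$ and $\det N_i=\omega_i$ for $i\ge1$, such that $\Lambda:=\End_T(N)$ for $N:=\bigoplus_iN_i$ is CM and satisfies $\Lambda/s\Lambda\simeq\Pi$. In particular $\Lambda$ has global dimension three.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The complement of $U$ in $Y$ has codimension two, so $\Cl(T)=\Pic(Y)$. The degrees on the $C_i$ give $\Pic(Y)\simeq\Z^\ell$ by \cite[Section 3.4]{VdB}.

(b) By purity \cite{Ce}, such a class lies in the torsion group $\Br(Y)$. For $j\ge1$, proper base change gives $H^2(Y,\mu_j)=(\Z/j)^\ell=\Pic(Y)/j$. Hence $\Br(Y)=0$ by the Kummer sequence.

(c) By the McKay correspondence \cite{AV,KV}, there are vector bundles $\mathcal V_0=\OO,\mathcal V_1,\ldots,\mathcal V_\ell$ on $Y_0$, where $\mathcal V_i$ has rank $\delta_i$ and determinant dual to $C_i$, whose sum has no higher self-extensions and has endomorphism ring $\Pi$. They lift to $Y$, since $H^2$ vanishes on coherent sheaves on $Y_0$ and $T$ is complete. By Nakayama's lemma the sum of the lifts has no higher self-extensions. So its endomorphism ring reduces to $\Pi$ modulo the non-zero-divisor $s$, and is therefore CM. Let $N_i$ be the module of sections over $U$ of the $i$-th lift. Then this endomorphism ring is $\End_T(N)$, as both are reflexive and they agree on $U$. The last claim holds because $\Pi$ has global dimension two.
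\end{proof}

Write $\Nm=1+\sigma+\cdots+\sigma^{d-1}$ for the norm on divisors, and also for the norm on $L^\times$. For a height one prime $\q$ of $T$ lying over $\p\subset R$, let $e_\q$ be the ramification index and $\partial_\p$ the residue map. Consider the condition
\begin{equation}\label{killed}
e_\q\,\partial_\p(\alpha)=0\quad\text{for all }\q.
\end{equation}
It holds for any $m$ if $\alpha$ is unramified. In general we arrange it by choosing $m$ divisible by $n$, which works since $m$ divides $e_{sT}$.

\begin{lemma}\label{divisor}
Let $\alpha\in\Br(K)$ satisfy \eqref{killed} and $n\alpha=0$.
\begin{itemize}
\item[(a)] The class $-\alpha$ is represented by a cyclic algebra $B=(L,\sigma,a)$ with $a\in K^\times$, and $\dv(a)=\Nm(E)$ for some $E\in\Div(T)$.
\item[(b)] There exists $c\in P$ with $(1-\sigma)c=n[E]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{killed} the image of $\alpha$ in $\Br(L)$ is unramified, so it vanishes by Lemma \ref{cover}(b). This gives $B$. The divisor $\dv(a)$ is invariant. It is therefore a norm provided that, for each $\q$, the order of the stabilizer $G_\q$ divides $v_\q(a)$.

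Let $\hat K\subset\hat L$ be the completions at $\p$ and $\q$. The valuation $v_\q$ sends the class of $B$ in $H^2(G_\q,\hat L^\times)$ to $v_\q(a)\in\Z/|G_\q|\simeq H^2(G_\q,\Z)$. The maximal unramified extension $K'$ of $\hat K$ also splits $B$, and $v_\p$ sends the class of $B$ to $\partial_\p(B)\in H^2(\Gal(K'/\hat K),\Z)$; see \cite[Chapter XII]{Se}. The normalized valuation of $\hat LK'$ restricts to $v_\q$ on $\hat L$ and to $e_\q v_\p$ on $K'$. So $v_\q(a)$ and $e_\q\partial_\p(B)=0$ have the same inflation to $\Gal(\hat LK'/\hat K)$. Inflation is injective on $H^2(-,\Z)=\Hom(-,\Q/\Z)$, and the divisibility follows.

(b) Since $n\alpha=0$, we have $a^n=\Nm(b)$ with $b\in L^\times$. Then $nE-\dv(b)$ has norm zero. As $\Div(T)$ is a permutation module, this divisor is of the form $(1-\sigma)E'$. Take $c=[E']$.
\end{proof}

Let $V:=L^n$. A \emph{lattice} is a finitely generated reflexive $T$-submodule of $V$ of rank $n$. For a lattice $M$ and a divisor $E$, let $M(E)\subset V$ be the reflexive hull of $T(E)M$, so that $M(-\dv b)=bM$. We will find a modifying lattice $M$ and a $\sigma$-semilinear bijection $\varphi\colon V\to V$ such that
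\begin{equation}\label{descent}
\varphi(M)=M(-E)\quad\text{and}\quad\varphi^d=a.
\end{equation}
Conjugation by $\varphi$ then defines an action of $G$ on $\End_T(M)$, and we put
\begin{equation}\label{define A}
A:=\End_T(M)^G.
\end{equation}

\medskip
The next two subsections prove Theorem \ref{existence}. The lattice $M$ will be lifted from the surface $s=0$, where we can use the following description of tilting modules. Identify $K_0(\operatorname{proj}\Pi)$ with $\Z^{\ell+1}$ by the indecomposable projectives, and call $\sum_ia_i\delta_i$ the \emph{rank} of $(a_i)$. A module $X$ is \emph{rigid} if $\Ext^1(X,X)=0$.

\begin{theorem}\cite[Section 6]{IR}, \cite[Section III.1]{BIRS}\label{surface}
Let $\ell\geq1$. For each element $w$ of the affine Weyl group, there is a tilting $\Pi$-module of projective dimension at most one whose indecomposable summands have as their classes the $w$-translates of the standard basis.
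\end{theorem}

Here the action is the one on the affine weight lattice, and the rank is the level. The Tits cone contains every point of positive level \cite[Proposition 5.8]{Ka}. Consequently each class of positive rank in $K_0(\operatorname{proj}\Pi)$ is the class of a rigid module of projective dimension at most one. This is clear for $\ell=0$ too.

\subsection{Proof of the Cohen-Macaulay property}

We need the following special case of the classification of Iyama and Wemyss \cite{IW2}, and we give a direct proof. The open orbit argument for uniqueness follows Dehy and Keller \cite{DK}.

\begin{proposition}\label{modifying}
For any $n\geq1$ and $c\in P$, there is a modifying $T$-module of rank $n$ and determinant $c$. It is unique up to isomorphism.
\end{proposition}

On $U$, the algebra $\Lambda$ is Morita equivalent to $\OO_U$. So a $\Lambda$-module $X$ determines a coherent sheaf $X_U$ on $U$. By Lemma \ref{cover}, taking the rank and determinant of $X_U$ gives an isomorphism
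\begin{equation}\label{K0}
K_0(\operatorname{proj}\Pi)=K_0(\operatorname{proj}\Lambda)\simeq\Z\oplus P.
\end{equation}
If $X$ has a projective resolution $0\to F_1\xrightarrow{g}F_0\to X\to0$, then $X$ is rigid if and only if the map
\begin{equation}\label{tangent}
\End_\Lambda(F_0)\oplus\End_\Lambda(F_1)\to\Hom_\Lambda(F_1,F_0),\qquad(u_0,u_1)\mapsto u_0g-gu_1
\end{equation}
is surjective.

\begin{lemma}\label{rigid}
\begin{itemize}
\item[(a)] If $M$ is a modifying $T$-module, then $\Hom_T(N,M)$ is a rigid $\Lambda$-module of projective dimension at most one.
\item[(b)] If $X$ is a rigid $\Lambda$-module of projective dimension at most one, then $X_U$ is a vector bundle and $H^0(U,X_U)$ is modifying.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $X=\Hom_T(N,M)$. The module $M$ is the kernel of a map of free modules, and $T$ is a summand of $N$. So $X$ is a second syzygy over $\Lambda$, and has a resolution $0\to F_1\to F_0\to X\to0$. We get an exact sequence
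\[0\to\End_T(M)\to\Hom_\Lambda(F_0,X)\to\Hom_\Lambda(F_1,X)\to\Ext^1_\Lambda(X,X)\to0.\]
The first term has depth three and the next two have depth at least two. Hence the last term has positive depth if it is non-zero. But it has finite length, since the reflexive module $M$ is locally free on the regular two-dimensional scheme $U$. So it is zero.

(b) Over a commutative local ring $O$, a module $X'$ of projective dimension at most one satisfies $\Ext^1_O(X',X')\simeq\Ext^1_O(X',O)\otimes_OX'$. So $X'$ is free if it is rigid. Thus $X_U$ is a vector bundle.

The complex $\mathcal C=\Hom^\bullet_\Lambda(F_\bullet,F_\bullet)$ consists of CM modules, and its only cohomology is $\End_\Lambda(X)$ in degree zero. The trace pairing gives $\Hom_T(\mathcal C,T)\simeq\mathcal C$. Since $T$ is Gorenstein, it follows that $\Ext^i_T(\End_\Lambda(X),T)=0$ for $i>0$, so $\End_\Lambda(X)$ is CM. It equals the endomorphism ring of $H^0(U,X_U)$, as both are reflexive and they agree on $U$.
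\end{proof}

\begin{proof}[Proof of Proposition \ref{modifying}]
By Theorem \ref{surface} and \eqref{K0}, there is a rigid $\Pi$-module of projective dimension at most one with class $(n,c)$. Lift its resolution to a map $g\colon F_1\to F_0$ of projective $\Lambda$-modules. Then $g$ is injective and \eqref{tangent} is surjective, because both statements hold modulo $s$. Lemma \ref{rigid}(b), applied to the cokernel of $g$, gives the required module.

Let $M$ and $M'$ be two such modules, and put $X=\Hom_T(N,M)$ and $X'=\Hom_T(N,M')$. These have the same class by \eqref{K0}. After adding contractible summands to their resolutions, we can write them as cokernels of injective maps $g,g'\in\Hom_\Lambda(F_1,F_0)$ with the same $F_0$ and $F_1$.

Let $\m$ be the maximal ideal of $T$, and reduce modulo $\m^j$. The automorphism groups of $F_0/\m^jF_0$ and $F_1/\m^jF_1$ act on the finite dimensional space of maps between these modules. By Lemma \ref{rigid}(a) and \eqref{tangent}, the orbits of $g$ and $g'$ are open, so they coincide. Thus $X/\m^jX\simeq X'/\m^jX'$ for all $j$. For large $j$, the Artin-Rees lemma shows that such an isomorphism agrees modulo $\m$ with a map $X\to X'$, which is then surjective. By symmetry there is also a surjection $X'\to X$. Hence $X\simeq X'$, and so $M\simeq M'$.
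\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}(a) and (b)]
Take $a$, $E$ and $c$ from Lemma \ref{divisor}, and let $M\subset V$ be a modifying lattice of determinant $c$. The image of $M$ under any $\sigma$-semilinear bijection of $V$ is modifying of determinant $\sigma c$. The lattice $M(-E)$ is modifying of determinant $c-n[E]=\sigma c$. They are isomorphic by Proposition \ref{modifying}. So there is a $\sigma$-semilinear bijection $\varphi$ with $\varphi(M)=M(-E)$.

We have $\varphi^d(M)=M(-\Nm E)=aM$. Thus $u:=a^{-1}\varphi^d$ is an automorphism of the $T$-module $M$ which commutes with $\varphi$. The commutative finite $R$-algebra $R[u]$ is a product of complete local rings with residue field $\C$. So its unit $u$ has a $d$-th root $v\in R[u]$. Since $\sigma$ fixes $R$, the element $v$ commutes with $\varphi$. Replacing $\varphi$ by $v^{-1}\varphi$, we obtain \eqref{descent}.

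Now $V$ is a module over $B=(L,\sigma,a)$. The algebra $\End_B(V)=\End_L(V)^G$ is central simple of degree $n$, and its class is $[B^{\rm op}]=\alpha$. Since the period divides the index, it is the division algebra $\Delta$. The ring $A$ is an order in it. As an $R$-module, $A$ is a direct summand of $\End_T(M)$, so it is CM.
\end{proof}

\subsection{Proof of maximality}

We use the criteria of Auslander and Goldman \cite[Theorems 1.5 and 2.3]{AG}. A reflexive order is maximal if it is so at each height one prime. An order over a discrete valuation ring is maximal if it is hereditary and its quotient by the radical is simple.

Put $\Gamma:=\End_T(M)$, $\bar\Gamma:=\Gamma/s\Gamma$ and $J:=A\cap s\Gamma$. Then $A/J=\bar\Gamma^G$. Let $Z$ be the punctured spectrum of $T/sT$. Since $\Gamma$ is CM, the module $\bar\Gamma$ has depth two, and therefore
\begin{equation}\label{sections}
\bar\Gamma=\End_{\OO_Z}(M|_Z).
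\end{equation}
Let $\q:=sT$ and $\p:=\q\cap R$. Then $\p$ is the only height one prime containing $f$, and $\q$ is the only prime above it.

\begin{lemma}\label{simple}
The ring $(A/J)_\p$ is simple.
\end{lemma}

\begin{proof}
Let $H\subset G$ be the subgroup acting trivially on $T/sT$. It acts linearly on the Azumaya algebra $\bar\Gamma|_Z$. \'Etale locally on $Z$, a generator of $H$ acts as conjugation by a matrix of finite order, so the fixed algebra is a product of matrix algebras. Hence $\bar\Gamma^H|_Z$ is a separable algebra, and its centre is finite \'etale over $Z$.

By Galois descent for the residue field extension, we have
\[(\bar\Gamma^H)_\q=\kappa(\q)\otimes_{\kappa(\p)}(A/J)_\p.\]
So $(A/J)_\p$ is semisimple, and any of its central idempotents $\varepsilon$ is central in $(\bar\Gamma^H)_\q$. A finite \'etale cover of $Z$ is normal, so $\varepsilon$ extends to a section over $Z$. By \eqref{sections} it lies in $\bar\Gamma$. Being invariant, it lies in $A/J$.

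Since $R$ is complete, $\varepsilon$ lifts to an idempotent of $A$. But $A$ is contained in a division algebra, so $\varepsilon$ is $0$ or $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}(c)]
The order $A$ is reflexive by (b). At height one primes other than $\p$, the extension $R\subset T$ is \'etale and Galois, so $A$ is Azumaya there by descent.

At $\p$, the ring $\Gamma_\q\simeq{\rm M}_n(T_\q)$ is hereditary. So is its skew group ring with $G$, as $d$ is invertible. The ring $A_\p$ is the corner of this skew group ring at the averaging idempotent, and hence it is hereditary. We have $J_\p^{e_\q}\subset A_\p\cap\p\Gamma_\q=\p A_\p$, so $J_\p$ lies in the radical. By Lemma \ref{simple} it equals the radical, and $A_\p$ is maximal.
\end{proof}

\begin{remark}
The orders of Theorem \ref{intro1} are terminal. The pair $(\Spec R,D)$ is purely log terminal by inversion of adjunction, and it is canonical because $K_R+D$ is Cartier. As $R$ is terminal, the pair $(\Spec R,\lambda D)$ is terminal for $0\le\lambda<1$. One concludes by \cite[Remark 2.19]{C+}, as in \cite{CI2}.
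\end{remark}

\section{A correspondence between unramified orders and weights}

In this section $R$ is a complete isolated cDV singularity, and $f$ is an element such that $R/fR$ is Kleinian. So Assumption \ref{setting} holds with $r=1$. We fix $m$ as in Theorem \ref{resolution}. Then $T=R[s]/(s^m-f)$ is free over $R$, we have $d=m$, and $\sigma$ acts trivially on $T/sT$.

We regard $P=\Cl(T)$ as the weight lattice. The kernel of the restriction $P\to\Pic(Z)$ is spanned by the classes of the curves $C_i$ in $\Pic(Y_0)=P$, so it is the root lattice $Q$. Since $\sigma$ is the identity on $Z$, we have $(1-\sigma)P\subset Q$.

An order is called \emph{unramified} if it is Azumaya at all height one primes. By \cite{AG}, the unramified CM orders are exactly the CM maximal orders in central simple algebras with unramified class.

\subsection{Descent along the cover.}

Let $\Gamma$ be an order over $T$. By a \emph{descent datum} we mean a $\sigma$-semilinear algebra automorphism $\tau$ of $\Gamma$ with $\tau^m=1$ which induces the identity on $\Gamma/s\Gamma$. For example, $1\otimes\sigma$ is a descent datum on $A\otimes_RT$ for any $R$-order $A$.

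\begin{lemma}\label{datum}
\begin{itemize}
\item[(a)] If $\tau$ is a descent datum, then $\Gamma=\Gamma^\tau\otimes_RT$.
\item[(b)] A descent datum exists as soon as some $\sigma$-semilinear automorphism of $\Gamma$ induces the identity on $\Gamma/s\Gamma$.
\item[(c)] Any two descent data are conjugate by a $T$-algebra automorphism.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Averaging gives $\Gamma=\Gamma^\tau+s\Gamma$, so $\Gamma=\sum_{j=0}^{m-1}s^j\Gamma^\tau$ by Nakayama's lemma. The sum is direct, since its terms lie in distinct eigenspaces of $\tau$.

(b) For $j\ge1$, let $\GG_j$ be the group of $T$-algebra automorphisms of $\Gamma$ which are the identity modulo $s^j$. For $\psi\in\GG_j$ and $\lambda\in\Q$, the series $\psi^\lambda=\exp(\lambda\log\psi)$ converges to an element of $\GG_j$. If $\tau$ is the given automorphism, then $\psi=\tau^m$ lies in $\GG_1$, and its rational powers commute with $\tau$. So $\tau\psi^{-1/m}$ is a descent datum.

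(c) Two descent data differ by a $1$-cocycle of $G$ with values in $\GG_1=\varprojlim\GG_1/\GG_j$. Each $\GG_j/\GG_{j+1}$ is a divisible subgroup of the vector space of derivations of $\Gamma/s\Gamma$. It is thus a $\Q$-vector space, and $H^1(G,\GG_j/\GG_{j+1})=0$. By successive approximation the cocycle is a coboundary.
\end{proof}

\subsection{The classification.}

Let $A$ be an unramified CM order of degree $n$. Then $A\otimes_RT$ is unramified and CM over $T$. By Lemma \ref{cover}(b) it is a maximal order in a matrix algebra, so by \cite[Proposition 4.2]{AG}
\[A\otimes_RT\simeq\End_T(M)\]
for a modifying lattice $M\subset V=L^n$. Two lattices in $V$ with the same endomorphism ring differ by a twist with a divisor. So $M$ is unique up to isomorphism and twist, and
\[c(A):=\det M\in P/nP\]
is an invariant of $A$. We write $\Br^\circ(R)\subset\Br(K)$ for the group of unramified classes.

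\begin{theorem}\label{classification}
\begin{itemize}
\item[(a)] The map $A\mapsto c(A)$ is a bijection from the isomorphism classes of unramified CM orders of degree $n$ to
\[\{c\in P\mid(1-\sigma)c\in nQ\}/nP.\]
\item[(b)] There is an isomorphism $\theta$ from $\Br^\circ(R)$ to the torsion subgroup of $Q/(1-\sigma)P$. It sends the class of $A\otimes_RK$ to $\frac1n(1-\sigma)c(A)$.
\item[(c)] An unramified central simple algebra of degree $n$ contains exactly $n^\rho$ conjugacy classes of CM maximal orders, where $\rho=\rank\Cl(R)$.
\item[(d)] The degree of an unramified division algebra is one of $\delta_0,\ldots,\delta_\ell$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $A$ and $M$ be as above, and put $\Gamma=\End_T(M)$. By the Skolem-Noether theorem, the descent datum $1\otimes\sigma$ is conjugation by a $\sigma$-semilinear bijection $\varphi$ of $V$. Then $\varphi(M)=M(-E)$ for some divisor $E$. Comparing determinants, we find
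\begin{equation}\label{det}
(1-\sigma)\det M=n[E].
\end{equation}
Since $\sigma$ is the identity on $Z$, the map $\varphi$ restricts to a linear isomorphism
\begin{equation}\label{restrict}
M|_Z\to M|_Z\otimes\OO(-E)|_Z.
\end{equation}
It commutes with $\Gamma/s\Gamma$, so it comes from a trivialization of $\OO(-E)|_Z$. Thus $[E]\in Q$, and $c(A)$ lies in the stated set.

Suppose that $c(A)=c(A')$. After a twist, the two lattices have the same determinant, so they are isomorphic by Proposition \ref{modifying}. Then $A$ and $A'$ are the fixed rings of two descent data on the same $T$-order, and $A\simeq A'$ by Lemma \ref{datum}(c).

Conversely, let $c\in P$ satisfy $(1-\sigma)c=n[E]$ with $[E]\in Q$. Let $M$ be a modifying lattice of determinant $c$, and put $\Gamma=\End_T(M)$. As in the proof of Theorem \ref{existence}, there is a $\sigma$-semilinear bijection $\varphi$ with $\varphi(M)=M(-E)$. The line bundle $\OO(-E)|_Z$ is trivial. By \eqref{restrict} and \eqref{sections}, conjugation by $\varphi$ therefore induces an inner automorphism of $\Gamma/s\Gamma$. Units of $\Gamma/s\Gamma$ lift to $\Gamma$, so after multiplying $\varphi$ by a unit we may assume that this automorphism is the identity. By Lemma \ref{datum}(b) and (a), we have $\Gamma=A\otimes_RT$ for an $R$-order $A$. It is CM and unramified because $T$ is free over $R$, and $c(A)=c$.

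(b) A class $\alpha\in\Br^\circ(R)$ satisfies \eqref{killed}. Take $a$ and $E$ as in Lemma \ref{divisor}, and put
\[\theta(\alpha):=[E]\in P/(1-\sigma)P.\]
The element $a$ is determined up to $\Nm(L^\times)$, and it determines $E$ up to $(1-\sigma)\Div(T)$. So $\theta$ is a well defined homomorphism.

If $\theta(\alpha)=0$, then $E=(1-\sigma)E'+\dv(b)$ for some $E'$ and $b$, and $a/\Nm(b)$ is a unit of $R$. Every unit of $R$ is an $m$-th power and hence a norm. So $\alpha=0$, and $\theta$ is injective.

Let $A$, $\varphi$ and $E$ be as in the first paragraph of the proof of (a). Then $\varphi^m$ is a scalar commuting with $\varphi$, so it is an element $a\in K^\times$, and $\dv(a)=\Nm(E)$. The algebra $A\otimes_RK$ is the centralizer of $(L,\sigma,a)$ in $\End_K(V)$. Hence $\theta$ sends its class to $[E]$, and \eqref{det} gives the stated formula.

By Theorem \ref{existence}, every $\alpha\in\Br^\circ(R)$ is the class of such an $A$. So $\theta$ takes values in the torsion subgroup of $Q/(1-\sigma)P$. Every element of this subgroup has the form $\frac1n(1-\sigma)c$, so $\theta$ is onto it by (a).

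(c) Let $\alpha$ be the class of the algebra, and let $e\in Q$ represent $\theta(\alpha)$. Two orders in the algebra are conjugate if and only if they are isomorphic. By (a) and (b), the CM maximal ones therefore correspond to
\[\{c\in P\mid(1-\sigma)c=ne\}/nP^\sigma.\]
This set is non-empty since $n\alpha=0$, so it is a torsor under $P^\sigma/nP^\sigma$. Pull-back and push-forward of divisors give maps between $\Cl(R)$ and $P^\sigma$ whose composites are multiplication by $m$. Hence $P^\sigma$ is free of rank $\rho$.

(d) Let $A$ be a CM maximal order in the division algebra, which exists by Theorem \ref{existence}. It has no non-trivial idempotents, and neither has $A/fA=\Gamma/s\Gamma$, since $R$ is complete. By \eqref{sections}, the reflexive $R/fR$-module $H^0(Z,M|_Z)$ is indecomposable. Its rank is the degree of $A$, and it is one of the $\delta_i$ by the McKay correspondence \cite{AV}.
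\end{proof}

Taking $f$ general in (c) and (d) gives Theorem \ref{intro2}.

\section{Examples}

To apply Theorem \ref{classification} one needs to know how $\sigma$ acts on $P$. Let $W$ be the Weyl group and $\mathfrak h$ its reflection representation. The deformation $R$ of $R/fR$ is induced from the semi-universal one by an arc in $\mathfrak h/W$. Over $\C[[s]]$ this arc lifts to $\mathfrak h$, and $\sigma$ moves the lift by an element $w\in W$, the \emph{monodromy}. Up to conjugacy, $\sigma$ acts on $P$ by $w$; see \cite{Br} and \cite[Section 7]{Re1}.

\begin{example}
Let $g(x,y,z)$ be the equation of a Kleinian singularity, and let
\[R=\C[[x,y,z,t]]/(g-t^j),\qquad f=t.\]
The monodromy is the $j$-th power of a Coxeter element.

In type $E_8$ we have $P=Q$, and the eigenvalues of a Coxeter element are the primitive $30$-th roots of unity. For $j=15$, $10$ and $6$, the monodromy has no non-zero fixed vector and has order $2$, $3$ and $5$. Thus $\rho=0$, and $\Br^\circ(R)$ is respectively
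\[(\Z/2)^8,\qquad(\Z/3)^4,\qquad(\Z/5)^2.\]
In particular, the singularity $x^2+y^3+z^5=t^6$ has $24$ non-trivial unramified division algebras. Each has degree five and contains a single conjugacy class of CM maximal orders. Every unramified CM order is a matrix ring over one of these or over $R$.

In type $D_4$ with $j=3$, we obtain $x^2+y^3+z^3=t^3$. Here $w=-1$, and $\Br^\circ(R)\simeq Q/2P\simeq(\Z/2)^2$. So there are three unramified CM orders of degree two besides ${\rm M}_2(R)$.
\end{example}

\begin{example}
Every value in Theorem \ref{classification}(d) occurs. Fix a vertex $i\neq0$ of the extended Dynkin diagram. The roots attached to the other $\ell$ vertices are linearly independent, so the product $w$ of their reflections has no non-zero fixed vector. Each of these roots has integral pairing with $\omega_i/\delta_i$, and hence
\[e:=(1-w)(\omega_i/\delta_i)\in Q.\]
Since $1-w$ is injective, $e$ has order exactly $\delta_i$ modulo $(1-w)P$.

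To realize $w$ as a monodromy, let $m$ be its order and $\zeta$ a primitive $m$-th root of unity. Choose general vectors $v_j\in\mathfrak h$ with $wv_j=\zeta^jv_j$. The arc $\sum_{j=1}^mv_js^j$ lies in no root hyperplane, and its image in $\mathfrak h/W$ depends only on $t=s^m$. This image defines an isolated cDV singularity with monodromy $w$, and $\theta^{-1}(e)$ is a division algebra of degree $\delta_i$. For the branch vertex of $E_8$ the degree is six.
\end{example}

\begin{example}
Ramified classes arise already over a smooth centre. If $R=\C[[x,y,z]]$ and $f$ is the equation of a Kleinian singularity, then Assumption \ref{setting} holds with $r=1$. So Theorem \ref{existence} applies to all the Kleinian ramification data of \cite{CI2}. These include the degree four covers of $D_{2j+3}$, which are not reached by the deformed symbol algebras used there.
\end{example}

\end{document}
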